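\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\Box$\bigskip}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SP}{\#\mathrm{P}_1}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}

\title{On the universality of the joint distribution of patterns with three edges in matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The joint distribution of crossings and nestings of two edges in matchings is known explicitly. We prove that the corresponding distribution for three edges is universal, already on the matchings that encode permutations. Let $a(p)$, $p\in\Z^6$, be the number of permutations in which the six patterns of length three occur $p_1,\dots,p_6$ times. For every counting function $f$ in the class $\SP$ there is a vector $P$ of six polynomials such that $f(t)=a(P(t))$ for all $t\ge1$. Hence the distribution can be computed in time polynomial in the number of edges only if every function in $\SP$ can be computed in polynomial time. It is NEXP-complete to decide whether $a(p)>0$, and identities $a(P(t))=a(Q(t))$ are undecidable.
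\end{abstract}

\section{Introduction and statement of the main result}

Two edges of a matching cross, or are nested, or are separated, and the joint distribution of these three possibilities is well understood. Klazar \cite{klaz} proved a family of identities for it and proposed to extend the theory to higher order. Three edges can be placed in fifteen ways, and we ask whether their joint distribution has any comparable description. Theorem~\ref{main} shows that this distribution contains, along polynomial curves, every sequence that counts efficiently recognizable objects of polynomial size. We first introduce the notation.

Let $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. A {\em matching} with $n$ edges is a partition of $[2n]$ into pairs. Any $k$ of its edges form, after an order-preserving relabeling, a matching with $k$ edges, their {\em pattern}. A permutation $\pi$ of $[n]$ is encoded by the {\em permutational} matching with the edges $\{i,n+\pi(i)\}$. Six of the fifteen patterns with three edges are permutational, and a matching with at least three edges is permutational iff the other nine do not occur in it.

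We write $[\sigma]=[\sigma](\pi)$ for the number of subsequences of $\pi$ that are order-isomorphic to $\sigma$. The {\em profile} of $\pi$ is the vector
$$
([123],[132],[213],[231],[312],[321]).
$$
Its first and last coordinates count the triples of pairwise crossing and of pairwise nested edges. Its coordinates sum to $\binom n3$. For a nonzero $p\in\Z^6$ let $a(p)$ be the number of permutations with profile $p$. Thus $a(p)$ is an entry of the joint distribution of the fifteen patterns.

For two edges, the method of Touchard \cite{touc} and Riordan \cite{rior} gives
$$
\sum_M u^{cr(M)}v^{ne(M)}=\sum_D\prod_h(u^{h-1}+u^{h-2}v+\cdots+v^{h-1}),
$$
see Kasraoui and Zeng \cite{kaze}. Here $M$ runs through the matchings with $n$ edges, $cr$ and $ne$ count crossings and nestings, $D$ runs through the Dyck paths with $2n$ steps, and $h$ through the initial heights of the down-steps of $D$. This is a {\em Wilfian formula} \cite{wilf}, that is, it can be evaluated in time polynomial in $n$. The values attained by $(cr,ne)$ are the pairs of nonnegative integers with sum at most $\binom n2$, as follows from \cite[Section 3]{klaz}.

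Chen et al.\ \cite{chen} extended the symmetry of crossings and nestings to the sizes of the largest crossing and the largest nesting. For numbers of occurrences less is known. Following Noonan and Zeilberger \cite{noze}, Nakamura \cite{naka} and Janson, Nakamura and Zeilberger \cite{jnz} obtained functional equations for the numbers $a(p)$, in which the number of auxiliary variables grows with $n$. Kenyon et al.\ \cite{kkrw} studied permutations with prescribed pattern densities.

Wilf \cite{wilf} asked for a natural enumeration problem without a polynomial-time formula. The closest earlier result is due to Garrabrant and Pak \cite{gapa}: unless $\mathrm{EXP}=\oplus\mathrm{EXP}$, there is a finite set of patterns whose avoiders have no Wilfian formula. Their patterns are long and are constructed from an automaton. For graphs, Gervens et al.\ \cite{gghs} proved that the existence of a graph with prescribed homomorphism counts is NEXP-complete when the counted graphs are part of the input. In our problem the patterns are fixed and have size three.

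Valiant's class $\SP$ \cite{vali} consists of the functions $f$ on $\N$ such that $f(t)$ is the number of accepting computations of a nondeterministic Turing machine that runs on the input $1^t$ in time polynomial in $t$. It contains, for example, the numbers of self-avoiding walks, of meanders, and of Latin squares. We prove the following.

\begin{theorem}\label{main}
For every $f\in\SP$ there is a vector $P$ of six integer-valued polynomials in one variable such that
$$
f(t)=a(P(t))\quad\mbox{for every }t\in\N.
$$
The vector $P$ can be computed from a machine for $f$ and a polynomial bound on its running time.
\end{theorem}

\noindent
We draw three consequences. The last two use no complexity assumption.

\begin{corollary}\label{wilfian}
The joint distribution of the patterns with three edges on the matchings with $n$ edges has a Wilfian formula if and only if every function $f\in\SP$ is computable in time polynomial in $t$. The same holds for the patterns of length three on the permutations of $[n]$.
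\end{corollary}
\pf
The number $a(P(t))$ is an entry of both distributions for some $n\le t^{O(1)}$. Conversely, each distribution has polynomially many entries. If we encode $n$ and the pattern counts by one integer of size $n^{O(1)}$, the entries become values of a function in $\SP$.
\epf

\begin{corollary}\label{nexp}
It is NEXP-complete to decide whether six integers, given in binary, form the profile of a permutation. In particular, the set of profiles is not in NP. The same holds for the fifteen pattern counts of matchings.
\end{corollary}
\pf
The permutation or matching can be guessed and checked in exponential time. By padding, there is a NEXP-complete set of positive integers $t$, written in binary, that is accepted in nondeterministic time $t^{O(1)}$. Let $f(t)$ count the accepting computations. Then $t\mapsto P(t)$ is a polynomial-time many-one reduction. Finally, $\mathrm{NP}\ne\mathrm{NEXP}$ by the nondeterministic time hierarchy theorem \cite{sfm}.
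\epf

\begin{corollary}\label{undec}
No algorithm decides, for given vectors of polynomials $P$ and $Q$, whether $a(P(t))=a(Q(t))$ holds for all $t\in\N$.
\end{corollary}
\pf
Let $Q$ represent the zero function. Let $P$ represent the function that is $1$ if a given Turing machine halts within $t$ steps and is $0$ otherwise.
\epf

The identities in \cite{klaz} compare two subtrees of the tree of matchings, and they hold on all levels once they hold on the first two. For the identities in Corollary~\ref{undec} no computable number of initial cases suffices.

In Section 2 we show that a single profile can prescribe a grid in a permutation, together with certain sums over its cells. In Section 3 we use such grids to simulate computations and prove Theorem~\ref{main}. Section 4 contains further consequences and open problems.

Several ideas are borrowed. Patterns of length three are expressed through quadrant counts as in Even-Zohar and Leng \cite{evle}. Forcing a structure by auxiliary parts and vanishing sums of squares is the method of finitely forcible limits \cite{ggkk,ckm}. Jel\'\i nek and Kyn\v cl \cite{jeky} transmitted bits along a staircase of cells to prove hardness of pattern matching. The encoding of computations is a form of Cook's tableau \cite{cook}.

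\section{The removal of a grid}

We view a permutation of $[n]$, $n\ge3$, as the set of points $v=(x,y)$ with $y=\pi(x)$. Let $\NW(v)$, $\NE(v)$, $\SW(v)$, $\SE(v)$ be the {\em quadrant counts} of $v$, the numbers of points lying northwest, northeast, southwest, and southeast of it. They satisfy
\begin{equation}\label{lin}
x=1+\NW+\SW,\quad y=1+\SW+\SE,\quad \NW+\NE+\SW+\SE=n-1.
\end{equation}
Summing over all points, we have
\begin{equation}\label{quad}
\begin{aligned}
{}[123]&=\textstyle\sum\SW\cdot\NE, & [321]&=\textstyle\sum\NW\cdot\SE,\\
[123]+[132]&=\textstyle\sum\binom{\NE}2, & [321]+[231]&=\textstyle\sum\binom{\NW}2,\\
[123]+[213]&=\textstyle\sum\binom{\SW}2, & [321]+[312]&=\textstyle\sum\binom{\SE}2.
\end{aligned}
\end{equation}
The number $\inv$ of inversions is, for fixed $n$, a linear function of the profile, because every inversion lies in $n-2$ triples.

We shall prescribe values of statistics without knowing that they are attained, and the following notion is convenient for this. A {\em combination} of length $n$ is a formal sum $\Pi=\sum\lambda_i\pi_i$ of permutations of $[n]$ with
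$$
\lambda_i\in\Z,\qquad\sum\lambda_i=1,\qquad\sum|\lambda_i|\le n.
$$
Statistics of permutations and operations on them extend to combinations linearly.

A {\em run} is an increasing or decreasing sequence of points with consecutive positions and consecutive values. An {\em insertion} $\pi\mapsto\tilde\pi$ is given by fixing disjoint runs of lengths $N_1,\dots,N_r$ in a permutation of $[n+N_1+\cdots+N_r]$. The permutation $\pi$ of $[n]$ is placed on the remaining positions and values. We always take
\begin{equation}\label{lengths}
N_i=(n+N_1+\cdots+N_{i-1})^\kappa,
\end{equation}
where the integer $\kappa$ is a sufficiently large absolute constant. All constants implied by the $O$-notation are absolute and do not depend on $\kappa$.

For $k=(k_1,\dots,k_r)$, fix $k_i$ points of the $i$-th run for each $i$. Let $[\sigma]_k(\pi)$ be the number of ways to complete these points by points of $\pi$ to an occurrence of $\sigma$. Then
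$$
[\sigma](\tilde\pi)=\sum_k[\sigma]_k(\pi)\prod_i\binom{N_i}{k_i}.
$$

\begin{lemma}\label{digits}
Let $\pi$ be a permutation and $\Pi$ a combination, both of length $n$. If $\tilde\pi$ and $\tilde\Pi$ have the same profile, then $[\sigma]_k(\pi)=[\sigma]_k(\Pi)$ for all $k$ and all $\sigma$ of length three. In particular, $\pi$ and $\Pi$ have the same profile.
\end{lemma}
\pf
Put $\ell=n+N_1+\cdots+N_{r-1}$. Grouping the terms by $k_r$, we write the difference of the two counts as $\sum_{j=0}^3A_j\binom{N_r}j$ with integers $|A_j|\le(n+1)\ell^3$. Since $N_r=\ell^\kappa$, this sum is zero only if every $A_j$ is zero. We repeat the argument for each $A_j$ with $N_{r-1}$, and so on.
\epf

The main insertion is the {\em cut}. Let $0\le g\le n$ and let $K<L<N$ be the first three lengths in (\ref{lengths}). We define
$$
\pi^g=S\ R\ \pi(1)\cdots\pi(g)\ B\ \pi(g+1)\cdots\pi(n).
$$
Here $S$ is a decreasing run of length $L$, $R$ is an increasing run of length $N$, and $B$ is a decreasing run of length $K$. The values are arranged so that $B$ lies below $R$, $R$ lies below $S$, and $S$ lies below all points of $\pi$. The next lemma says that a cut is recognized by the profile.

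\begin{lemma}\label{cut}
Let $\Pi$ be a combination of length $n$. Every permutation $\rho$ with the same profile as $\Pi^g$ equals $\pi^g$ for some permutation $\pi$ of $[n]$.
\end{lemma}
\pf
Put $D=K+L$, so that $\rho$ has $N+D+n$ points. Let $\rho_0=\iota^g$, where $\iota$ is the identity. For $\rho_0$ we have
$$
\begin{gathered}
\inv=DN+O(D^2),\qquad[321]=\textstyle\binom D2N+O(D^3),\qquad[132]=0,\\
[312]=L\textstyle\binom N2,\qquad[231]=K\binom{N+g}2,\qquad[213]=NLn+O(NKn).
\end{gathered}
$$
Let $\Delta$ denote the value of a statistic on $\rho$ minus its value on $\rho_0$, and put $j=\inv(\Pi)$. Thus $|j|\le n^3$.

When $\iota$ is replaced by another permutation, only the triples with at least two of its points can change their patterns. If the third point is in $S\cup R$, the change is from $123$ to $132$. If it is in $B$, the lowest point keeps its position. By linearity,
\begin{equation}\label{delta}
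\begin{gathered}
\Delta\inv=j,\qquad\Delta([231]+[321])=O(n^4),\\
\Delta[123]=-(N+L)j+O(Kn^3),\qquad\Delta[132]=(N+L)j+O(Kn^3),
\end{gathered}
\end{equation}
and $\Delta[\sigma]=O(Kn^3)$ for the other four patterns.

We use the graph on the points of $\rho$ whose edges are the inversions. In it $[123]$ counts the independent triples, $[321]$ the triangles, and $[132]+[213]$ the triples with exactly one edge. The last number is $O(ND^2)$.

\medskip
{\em Step 1. The points of large degree.}
Let $H$ be the set of points of degree at least $N/3$ and let $V$ be its complement. Then $|H|=O(D)$. An edge inside $V$ is the only edge of at least $N/3$ triples, so $V$ spans $O(D^2)$ edges.

Hence every $h\in H$ has at least $N/4$ neighbors that lie in $V$ and have no neighbor in $V$. Such a neighbor, the point $h$, and any non-neighbor of $h$ in $V$ span exactly one edge. So the number $c(h)$ of non-neighbors of $h$ in $V$ is $O(D^2)$. It follows that $\inv=|H|N+O(D^3)$, which gives $|H|=D$ and $|V|=N+n$.

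Call a point of $V$ {\em pure} if its neighborhood is exactly $H$. All but $O(D^3)$ points are pure. If $H$ spans $e$ edges, then $[321]=eN+O(D^9)$. Therefore $e=\binom D2$ and $H$ is decreasing.

A point northwest of $h\in H$ is adjacent to every point southeast of $h$. Since $h$ has a pure neighbor, its neighbors in $V$ lie either all southeast or all northwest of it. Let $S$ be the set of those $h$ for which the first case holds, and put $B=H\setminus S$.

A pure point cannot be the first point of an occurrence of $312$, because its neighbors form a clique. So the occurrences of $312$ with a pure point are exactly the triples formed by some $h\in S$ and two of its neighbors in $V$, at least one of them pure. The same holds for $231$ and $B$. Thus
$$
[312]=\sum_{h\in S}\binom{N+n-c(h)}2+O(D^9),\quad
[231]=\sum_{h\in B}\binom{N+n-c(h)}2+O(D^9).
$$
Put $\delta(h)=c(h)-n$ on $S$ and $\delta(h)=c(h)-(n-g)$ on $B$. Comparing with $\rho_0$ first the terms of order $N^2$ and then those of order $N$, we get
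$$
|S|=L,\qquad|B|=K,\qquad\sum_S\delta=\sum_B\delta=0.
$$
The number of edges meeting $H$ is now the same as in $\rho_0$. Hence $V$ spans exactly $j$ edges.

\medskip
{\em Step 2. All points of $S$ have the same neighbors in $V$.}
Let $j_h$ be the number of edges in $V$ with neither end adjacent to $h$. An independent triple has at most one point in $H$, so
$$
[123]=\binom{N+n}3-j(N+n-2)+O(j^2)+\sum_{h\in H}\left(\binom{c(h)}2-j_h\right).
$$
We have $nj+j^2=O(K)$ and $\sum_Bj_h\le Kn^3$. Therefore (\ref{delta}) gives
\begin{equation}\label{first}
\frac12\sum_H\delta^2+\sum_{h\in S}(j-j_h)=O(Kn^3).
\end{equation}

For $v\in V$ let $d(v)$ and $d'(v)$ be the numbers of its non-neighbors in $S$ and in $B$. Their sums over $V$ are $Ln$ and $K(n-g)$, as in $\rho_0$. At most $\sum_S(j-j_h)+Kj+j^2$ triangles have two or three points in $V$. By (\ref{first}),
$$
[321]=\binom D3+\sum_V\binom{D-d-d'}2+O(Kn^3).
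$$
Hence $\sum_V(d+d')^2$ is within $O(Kn^3)$ of its value for $\rho_0$. In $\rho_0$ every pair $(d,d')$ is $(0,0)$, $(L,0)$, or $(L,K)$, and satisfies $(d+d')^2=Ld+(2L+K)d'$. Subtracting, we obtain
$$
\sum_V\Big(d(L-d)+2d'(L-d)+d'(K-d')\Big)=O(Kn^3).
$$
All terms are nonnegative and the right side is less than $L-1$. So $d\in\{0,L\}$, and $d=0$ implies $d'=0$.

Let $C$ be the set of the $n$ points with $d=L$. For every $h\in S$ the number $j_h$ counts the edges in $C$, and (\ref{first}) forces $j_h=j$. Thus $R=V\setminus C$ consists of $N$ pure points. In particular, it is increasing.

\medskip
{\em Step 3. The position of $C$.}
The set $S$ lies northwest of $R$, and a point of $C$ has no neighbor in $S\cup R$. Such a point therefore lies northeast of all of $S\cup R$ or southwest of all of it. Suppose that $n'$ points of $C$ lie northeast.

There are $NLn'$ occurrences of $213$ whose edge joins $S$ and $R$. The others number $O(NKn+Nj+D^3)=O(NKn)$. Hence $n'=n$. So $\rho$ begins with $S$ and $R$ and continues with a shuffle of $B$ and $C$. Its values are arranged as in a cut.

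\medskip
{\em Step 4. The set $B$ is a run.}
The number $[231]+[321]$ counts the triples whose last point is the lowest. The triples disjoint from $C$ contribute as in $\rho_0$. So do the triples with one point in each of $S\cup R$, $B$, and $C$, which contribute $(L+N)Kg$. The triples that meet $C$ and miss $B$ contribute $O(n^3)$. The remaining ones contribute
$$
\sum_C\left(\binom K2-\binom{d'}2\right)+\sum_{h\in B}\binom{n-c(h)}2.
$$
Consequently
$$
\Delta([231]+[321])=\frac12\sum_Cd'(K-d')+\frac12\sum_B\delta^2+O(n^3).
$$
By (\ref{delta}) the left side is $O(n^4)$, which forces $d'\in\{0,K\}$. Thus $B$ occupies consecutive positions, and exactly $n-g$ points of $C$ follow it.
\epf

A {\em grid} on $[m]$ divides the positions into intervals called {\em columns} and the values into intervals called {\em rows}. A column and a row determine a {\em cell}. The four corner points of every cell, including those on the boundary, are the {\em nodes} of the grid. The {\em data} of a permutation of $[m]$ consist of
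\begin{itemize}
\item the size of every cell, that is, the number of points in it,
\item the sum of each of the four quadrant counts over every cell, and
\item the profile.
\end{itemize}

\begin{proposition}\label{grid}
For every grid on $[m]$, $m\ge3$, there is an insertion $\pi\mapsto\pi^*$ with the following properties.
\begin{enumerate}
\item The profile of $\pi^*$ is a polynomial function of the data of $\pi$. This function depends only on the numbers of rows and columns, and it is affine when the cell sizes are fixed.
\item Let $\Pi$ be a combination of permutations with equal cell sizes. Then $\pi\mapsto\pi^*$ is a bijection from the permutations with the data of $\Pi$ to the permutations with the profile of $\Pi^*$.
\end{enumerate}
\end{proposition}
\pf
First we insert an increasing run at every node, giving each run a new column and a new row of its own, in a fixed order. We obtain a permutation $\pi'$ with a finer grid. Next, for each column of the finer grid in turn, we apply to the current permutation the cut whose run $B$ comes immediately after that column. Finally we do the same for the rows, with the roles of positions and values exchanged. The result is $\pi^*$.

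1. No inserted run separates two points of $\pi$ in one column or in one row. The relative position of the runs and the cells is fixed. So the insertion increases each quadrant count of a point of $\pi$ by a sum of run lengths that depends only on its cell. The quadrant counts of the $i$-th point of a run are affine functions of $i$, the cell sizes, and the run lengths. The run lengths are polynomials in $m$, and the claim follows from (\ref{quad}).

2. If $\pi$ has the data of $\Pi$, then $\pi^*$ has the profile of $\Pi^*$ by 1. Conversely, let $\rho$ have the profile of $\Pi^*$. We remove the cuts one by one, using Lemma~\ref{cut}, its transposed version, and Lemma~\ref{digits}. This shows that $\rho$ arises by all the cuts from some permutation $\rho'$. We apply Lemma~\ref{digits} to all the cuts together, and compare $\rho'$ with $\Pi'$.

Let $b$ be a point of the run $B$ of a column and $b'$ a point of the run $B$ of a row. A point $v$ of $\rho'$ forms the pattern $321$ with $b$ and $b'$ iff it lies to the left of $b$ and below $b'$. Hence $\rho'$ and $\Pi'$ have the same cell sizes in the finer grid.

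Two points of $\rho'$ form $321$ with $b$ iff they are an inversion to the left of $b$. Hence, for each column, $\rho'$ and $\Pi'$ have the same number of inversions whose right point is in that column. For a new column this number is the number of inversions inside its only nonempty cell, plus a function of the cell sizes. So that cell is increasing. Thus $\rho'=\pi'$ for a permutation $\pi$ with the cell sizes of $\Pi$.

Now we apply Lemma~\ref{digits} to $\pi'$ and $\Pi'$. It shows that $\pi$ has the profile of $\Pi$. If $k$ selects one point of the run at a node $z$, and $\nu$ points of $\pi$ lie northwest of $z$, then
$$
[231]_k(\pi)+[321]_k(\pi)=\binom\nu2+\sum_{v\text{ southeast of }z}\NW(v).
$$
By inclusion and exclusion over the four nodes of a cell, $\pi$ and $\Pi$ have the same sum of $\NW$ over that cell. The other three quadrant counts are handled in the same way by the other three binomial sums in (\ref{quad}).
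\epf

\section{The proof of Theorem~\ref{main}}

A {\em system} consists of a finite set of indices $\tau$, a length $T_\tau\in\N$ for each index, and a finite list of {\em constraints} $(\tau,\tau',o)$ with {\em offsets} $o\in\Z$. We require that every index occurs in some constraint and that $o\ne0$ if $\tau=\tau'$. A {\em solution} assigns to each $\tau$ a sequence $b^\tau\in\{0,1\}^{T_\tau}$ so that, for every constraint,
$$
b^\tau_i\,b^{\tau'}_{i+o}=0\quad\mbox{whenever both terms are defined.}
$$
Its {\em weight} is the vector $s$ with coordinates $s_\tau=\sum_ib^\tau_i$. The {\em shape} of the system is its list of pairs $(\tau,\tau')$. Its {\em parameters} are the lengths, the offsets, and an auxiliary integer $U$ with $U\ge3T_\tau+3|o|+2$ for all lengths and offsets.

\begin{proposition}\label{systems}
For every shape there is a vector $F$ of six polynomials in the parameters and in $s$ with the following property. For every system of that shape and all integers $0\le s_\tau\le T_\tau$, the value of $F$ is integral and the number of solutions of weight $s$ equals $a(F)$.
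\end{proposition}

To prove this we build a grid from the system. A {\em line} is a row or a column. Every line will have an interval of integers as its local coordinates. Some cells will be {\em used}, and the others will be empty. A used cell $A$ has a prescribed size and a prescribed integer {\em shift} in each of its two lines.

A {\em state} assigns to each used cell $A$ a set $X_A\subset\Z$ of the prescribed size, so that the interval of every line is partitioned by the shifted sets of its cells. Once the rows and the columns are ordered, a state defines a permutation. Each $z\in X_A$ gives the point of $A$ whose local coordinates are $z$ plus the respective shifts. We identify the state with this permutation.

The {\em outer} cell of a column is its highest used cell and the {\em inner} cell is the lowest. The outer cell of a row is its leftmost used cell and the inner cell is the rightmost. Our grid is composed of gates and wires.

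A {\em gate} has one column and one row, both with the interval $[-U,U]$. Each of these two lines has three used cells: an outer one, an inner one, and between them the {\em middle} cell in which the two lines meet. In the lines of the gate, the outer cells have a common size $T$ and shift $0$, and the inner cells have a common size $T'$ and a common shift $\theta$. The middle cell has size $2U+1-T-T'$ and shift $0$.

A {\em wire} of size $T$ leads from a row $L_0$ of a gate to a column $L_{13}$ of a gate, through twelve new lines $L_1,\dots,L_{12}$. These are alternately columns and rows, each with the interval $[3T+1]$. The wire uses the cells $A_j=L_j\cap L_{j+1}$, $0\le j\le12$. The cell $A_j$ has size $T$ for even $j$ and size $2T+1$ for odd $j$, and all shifts in the new lines are $0$. In a state, therefore, all even cells of the wire carry the same set
$$
X=\{x_1<\dots<x_T\}
$$
and all odd cells carry $Y=[3T+1]\setminus X$.

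The end cells $A_0$ and $A_{12}$ will be both outer or both inner in their gates. Give $L_j$ the sign $+$ if the even cell of the wire in $L_j$ is outer, and the sign $-$ if it is inner. So $L_0$ and $L_{13}$ have the same sign. We prescribe the other signs by requiring that $L_j$ and $L_{j+1}$ have different signs exactly for
$$
j\in\{2,4,5,7,9,11\}.
$$
These six cells $A_j$ are the {\em turns} of the wire.

For each constraint $(\tau,\tau',o)$ we take two gates:
\begin{itemize}
\item a {\em test gate} with $T=T_\tau$, $T'=T_{\tau'}$, and $\theta=1-3o$, which we assign to $\tau$;
\item a {\em negation gate} with $T=T'=T_{\tau'}$ and $\theta=0$, which we assign to $\tau'$.
\end{itemize}
Two wires join the inner cell in the row of each of these gates to the inner cell in the column of the other. For every index we arrange the gates assigned to it cyclically. A wire joins the outer cell in the row of each of them to the outer cell in the column of the next one.

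\begin{lemma}\label{order}
The rows and the columns can be ordered, in a way depending only on the shape, so that all cells are outer, middle, or inner as prescribed.
\end{lemma}
\pf
Each column prescribes the order of the rows of its used cells. We show that these comparisons contain no directed cycle. In a wire, the row $L_2$ is compared only with $L_0$ and $L_4$, by the columns $L_1$ and $L_3$. These columns have different signs, so $L_2$ is below both rows or above both. Hence it lies on no directed cycle.

After the rows $L_2$ of all wires are deleted, every component consists of a transitive triangle, coming from the column of a gate, with paths attached. So there is no directed cycle. The argument for the columns is the same, with the column $L_3$ and the rows $L_2$ and $L_4$.
\epf

A state is {\em coded} if on every wire $x_i=3i+b_i$ with $b_i\in\{0,1\}$ for all $i$. We then say that the wire carries $b$.

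\begin{lemma}\label{coded}
The coded states are in bijection with the solutions. Under this bijection every wire carries a fixed one of the sequences $b^\tau$ or $1-b^\tau$.
\end{lemma}
\pf
Sets on the wires extend to a state, and then uniquely, iff the following holds in every gate. The shifted outer and inner sets are disjoint in each of the two lines, and their union is the same in both lines.

For a negation gate this says that in each line the outer and the inner wire carry complementary sequences. Indeed, the union is then $\bigcup_i\{3i,3i+1\}$.

Suppose that in a line of a test gate the outer wire carries $b$ and the inner wire carries $b'$. The shifted sets are
$$
\{3i+b_i:\;i\in[T]\}\quad\mbox{and}\quad\{3(i-o)+1+b'_i:\;i\in[T']\}.
$$
They are disjoint iff there is no $i$ with $b_i=1$ and $b'_{i+o}=0$. Their union determines $b$ through its multiples of $3$, and determines $b'$ through its elements congruent to $2$ modulo $3$. So the unions agree iff both $b$ and $b'$ are the same in the two lines.

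It follows that in a negation gate, too, the two outer wires carry the same sequence. Hence all wires in the cycle of $\tau$ carry one sequence $b^\tau$. The inner wires of a constraint $(\tau,\tau',o)$ carry $1-b^{\tau'}$, and the disjointness in its test gate is exactly that constraint.
\epf

In the next lemma the cell sizes are the prescribed ones. The coefficients of the affine functions, and all quantities called constants, are polynomials in the parameters that depend only on the shape.

\begin{lemma}\label{forcing}
There are affine functions $\Phi$ and $\Psi$ of the data such that:
\begin{enumerate}
\item A permutation is a state iff $\Phi=0$.
\item A state is coded iff $\Psi=0$.
\item On coded states the data are an affine function of the weight, and the weight is an affine function of the data.
\end{enumerate}
\end{lemma}
\pf
1. A permutation is a state iff in every used cell $A$ the difference $x-y$ equals a constant $c_A$, given by the shifts and the positions of the lines. By (\ref{lin}), $x-y=\NW-\SE$. We take
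$$
\Phi=\sum_A\sum_{v\in A}(\NW(v)-\SE(v)-c_A)^2,
$$
which is an affine function of the data by (\ref{quad}).

2. Let $v$ be a point of a cell $A$ in a state. Let $u(v)$ count the points to the left of $v$ in the higher cells of its column. Let $u'(v)$ count the points below $v$ in the cells of its row that lie to the left of $A$. Since $A$ is increasing,
$$
\NW(v)=\mathrm{const}+u(v)-u'(v).
$$
Let $X_A=\{z_1<z_2<\cdots\}$ and let $v$ correspond to $z_i$. If $A$ is outer in its column, then $u(v)=0$. If it is inner there, then $u(v)=z_i-i+\mathrm{const}$. The same holds for $u'$ and the row. So, with suitable constants $\gamma_A$,
\begin{equation}\label{nw}
\NW(v)-\gamma_A=\begin{cases}
\pm(z_i-i)&\mbox{if $A$ is a turn},\\
u(v)-u'(v)&\mbox{if $A$ is a middle cell},\\
0&\mbox{otherwise}.
\end{cases}
\end{equation}
For a turn $A_j$ the sign is $+$ iff $A_j$ is inner in its column. For either parity of $j$ this happens iff $L_j$ has the sign $+$. Thus the signs of the turns alternate along a wire. Also, by (\ref{nw}) for $A_2$, the sum $\sum x_i$ of each wire is an affine function of the data.

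Put $\varphi(X_A)=\sum_i(z_i-i)^2$. On a wire, the $k$-th element of $Y$ exceeds $k$ by the number of elements of $X$ before it. Writing the square of this number as a sum of odd numbers, we get
$$
\varphi(Y)=\sum_{i=1}^T(2i-1)\,|\{y\in Y:\;y>x_i\}|=\sum_{i=1}^T(2i-1)(2T+1+i-x_i).
$$
Two turns of the wire carry $X$ and four carry $Y$, and
$$
2\varphi(X)+4\varphi(Y)=2\sum_i(x_i-3i)(x_i-3i-1)+6\sum_ix_i+\mathrm{const}.
$$
By (\ref{quad}), $\sum_A\sum_{v\in A}(\NW(v)-\gamma_A)^2$ is an affine function of the data. Hence there is an affine function $\Psi$ of the data that on states equals
$$
2\sum_{\rm wires}\sum_i(x_i-3i)(x_i-3i-1)+\sum_{\rm middle\ cells}\sum_v(u(v)-u'(v))^2.
$$
All terms are nonnegative, and the first sum vanishes iff the state is coded.

In a coded state the second sum vanishes as well. In a test gate the two outer sets are equal. In a negation gate both $u(v)$ and $u'(v)$ count the pairs $\{3i,3i+1\}$, $i\in[T]$, that precede the local coordinate of $v$.

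3. On a coded wire $\sum x_i=\mathrm{const}+\sum b_i$. So the weight $s$ is an affine function of the data. Conversely, the sum of the elements of $X_A$ is an affine function of $s$ for every used cell; for the odd and the middle cells we take complements. In each cell $x-y$ is constant, and $\NW$ is given by (\ref{nw}), where now $u=u'$ in the middle cells. By (\ref{lin}), the sums of all quadrant counts over all cells are affine in $s$.

By (\ref{lin}) and (\ref{quad}), it remains to consider the sums of
$$
x^2,\quad y^2,\quad xy,\quad\NW^2,\quad x\NW,\quad y\NW
$$
over all points. The first two are constants. So is the third, because $\sum(x-y)^2$ is. The fourth is affine in $s$ because $\Psi=0$. The sixth differs from the fifth by an affine function of $s$.

In the fifth sum, up to an affine function of $s$, only the turns contribute, each of them by $\pm\sum_iz_i(z_i-i)$. The turns in each of the pairs $(A_2,A_4)$, $(A_5,A_7)$, $(A_9,A_{11})$ carry the same set and have opposite signs, so these contributions cancel.

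All constants above arise from the cell sizes, the shifts, and sums of polynomials over $[T]$, $[3T+1]$, or $[-U,U]$. They are therefore polynomials in the parameters.
\epf

\noindent
{\bf Proof of Proposition~\ref{systems}.}
Let $\pi_0$ be the coded state of the zero solution. Let $\pi_\tau$ be the coded state of the solution whose only nonzero term is $b^\tau_1$. Put
$$
\Pi=\pi_0+\sum_\tau s_\tau(\pi_\tau-\pi_0).
$$
This is a combination, since a state has more than $2\sum T_\tau$ points. Affine functions commute with combinations. So the data of $\Pi$ satisfy $\Phi=\Psi=0$, and they are the data that part 3 of Lemma~\ref{forcing} assigns to the weight $s$. The affine function that recovers the weight takes the value $s$ on them.

By Lemmas~\ref{coded} and \ref{forcing}, the permutations with the data of $\Pi$ are in bijection with the solutions of weight $s$. By Proposition~\ref{grid}, their number is $a(F)$, where $F$ is the profile of $\Pi^*$. This vector is integral. It is a polynomial function of the data of $\Pi$, and hence of the parameters and $s$.
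\epf

\noindent
{\bf Proof of Theorem~\ref{main}.}
We may assume that the machine for $f$ has one tape. Choose a polynomial $w=w(t)\ge t+2$ with integer coefficients such that every computation halts in fewer than $w$ steps. Put $W=2w+1$ and $T=W^2$. We use a tape with $W$ squares, whose first and last squares contain an end marker. The head starts on the middle square, with the input immediately to its right, and never reaches the markers. We give the accepting state a single idle transition. Then $f(t)$ is the number of computations with exactly $W$ steps.

We write such a computation, step by step, as a word of length $T$. A letter is a consistent record of what happens on one square during one step. It contains
\begin{itemize}
\item the content of the square before and after the step, including the state if the head is there,
\item the transition used, if the head is there before the step,
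\item for each border of the square, whether the head crosses it, and if so in which direction and state, and
\item a parity bit.
\end{itemize}
Letters with an end marker have no head and no crossing.

Consider the words in which letters at distance $1$ agree on their common border, letters at distance $W$ agree on the content between the two steps, and in both cases the parity bits differ. We also require that the first $W$ letters start from the initial configuration and that the first parity bit is $1$. Since $W$ is odd, the parity conditions have exactly one solution. By induction on the steps, these words correspond bijectively to the computations with $W$ steps.

Number the letters $1,\dots,q$. Call a triple $(\alpha,\beta,e)$ with $e\in\{0,1,W\}$ {\em forbidden} if the letter $\alpha$ at a position $i$ excludes the letter $\beta$ at the position $i+e$ under the above rules. For $e=0$ this means $\alpha\ne\beta$. Because of the parity bits, $(\alpha,\alpha,1)$ and $(\alpha,\alpha,W)$ are forbidden for every $\alpha$.

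We encode the word by one sequence $b$ of length $(2^q+1)T$, in which $b_{2^\alpha T+i}=1$ means that the letter $\alpha$ is at the position $i\in[T]$. Some terms of $b$ must be zero: those outside these $q$ blocks, and those that contradict the initial conditions. The initial conditions are constant on each of the intervals
$$
\{1\},\ \ [2,w],\ \ \{w+1\},\ \ [w+2,w+t+1],\ \ [w+t+2,W-1],\ \ \{W\}.
$$
So the terms that must be zero form a fixed number of nonempty intervals, whose endpoints are polynomials in $t$.

Our system has one main index for $b$, with weight $T$. For each of these intervals $[o+1,o+\ell]$ it has an auxiliary index with length $\ell$ and weight $\ell$, and a constraint with offset $o$ from that index to the main one. These constraints force the required zeros. For each forbidden triple it has a constraint from the main index to itself, with the nonzero offset
$$
(2^\beta-2^\alpha)T+e.
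$$

Suppose that $2^{\beta'}T+i'$ exceeds $2^{\alpha'}T+i$ by this offset, where $i,i'\in[T]$. Then $e-(i'-i)$ is a multiple of $2T$ of absolute value less than $2T$. So $i'=i+e$ and $2^{\beta'}-2^{\alpha'}=2^\beta-2^\alpha$. Thus either $(\alpha',\beta')=(\alpha,\beta)$, or $\alpha'=\beta'$ and $\alpha=\beta$. In both cases $(\alpha',\beta',e)$ is forbidden. Hence the constraints exclude exactly the forbidden triples. They allow at most one letter at each position, and the weight $T$ forces exactly one.

The system therefore has $f(t)$ solutions of the prescribed weight. Its shape does not depend on $t$. Its lengths, offsets, and weights are polynomials in $t$, and so is $U=10(2^q+1)T$. Substituting them in the vector $F$ of Proposition~\ref{systems}, we obtain $P$. Every step of the construction is effective.
\epf

\section{Further consequences and concluding remarks}

The pairs $(cr,ne)$ that occur for $n$ edges are described by three linear inequalities. Nothing of this kind exists for three edges.

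\begin{corollary}
The set of profiles cannot be defined by a Boolean combination of finitely many polynomial inequalities and congruences with integer coefficients. This remains true if we allow existentially quantified integer variables whose absolute values are bounded by a polynomial in the sum of the profile.
\end{corollary}
\pf
A set defined in this way is in NP, contrary to Corollary~\ref{nexp}.
\epf

Larger patterns inherit the hardness. So two edges are exactly the limit of the tractable case.

\begin{corollary}
Let $k\ge3$. The set of vectors of counts of the $k$-edge patterns that are attained by matchings is not in NP. The joint distribution of these counts has a Wilfian formula if and only if every function in $\SP$ is computable in polynomial time. The same holds for the patterns of length $k$ in permutations.
\end{corollary}
\pf
For $n\ge k$, every triple of edges lies in $\binom{n-3}{k-3}$ sets of $k$ edges. So the counts for three edges are computable from those for $k$ edges. Guessing the latter would put the set of Corollary~\ref{nexp} in NP. The distribution for three edges is obtained by adding polynomially many entries of the distribution for $k$ edges, and we conclude as in Corollary~\ref{wilfian}.
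\epf

\noindent
{\bf Concluding remarks.} Our proof uses the whole profile, and it says nothing about a single pattern with three edges. We do not know whether the distribution of the number of triples of pairwise crossing edges has a Wilfian formula. We do not know this for the joint distribution of the crossings and nestings of two and of three edges either. On permutational matchings these statistics reduce to $\inv$, $[123]$, and $[321]$, whereas Lemma~\ref{cut} also needs to distinguish $231$ from $312$ and $132$ from $213$.

\begin{thebibliography}{99}

\bibitem{chen}
W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and C. H. Yan, Crossings and nestings of matchings and partitions, {\em Trans. Amer. Math. Soc.} 359 (2007), 1555--1575.

\bibitem{cook}
S. A. Cook, The complexity of theorem-proving procedures, {\em Proc. 3rd ACM STOC} (1971), 151--158.

\bibitem{ckm}
J. W. Cooper, D. Kr\'al' and T. L. Martins, Finitely forcible graph limits are universal, {\em Adv. Math.} 340 (2018), 819--854.

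\bibitem{evle}
C. Even-Zohar and C. Leng, Counting small permutation patterns, {\em Proc. ACM--SIAM SODA} (2021).

\bibitem{gapa}
S. Garrabrant and I. Pak, Pattern avoidance is not P-recursive, arXiv:1505.06508.

\bibitem{gghs}
T. Gervens, M. Grohe, L. H\"artel and P. da Silva Fonseca, The complexity of homomorphism reconstruction revisited, arXiv:2602.12780.

\bibitem{ggkk}
R. Glebov, A. Grzesik, T. Klimo\v sov\'a and D. Kr\'al', Finitely forcible graphons and permutons, {\em J. Combin. Theory Ser. B} 110 (2015), 112--135.

\bibitem{jnz}
S. Janson, B. Nakamura and D. Zeilberger, On the asymptotic statistics of the number of occurrences of multiple permutation patterns, arXiv:1312.3955.

\bibitem{jeky}
V. Jel\'\i nek and J. Kyn\v cl, Hardness of permutation pattern matching, {\em Proc. ACM--SIAM SODA} (2017).

\bibitem{kaze}
A. Kasraoui and J. Zeng, Distribution of crossings, nestings and alignments of two edges in matchings and partitions, {\em Electron. J. Combin.} 13 (2006), R33.

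\bibitem{kkrw}
R. Kenyon, D. Kr\'al', C. Radin and P. Winkler, Permutations with fixed pattern densities, {\em Random Structures Algorithms} 56 (2020), 220--250.

\bibitem{klaz}
M. Klazar, On identities concerning the numbers of crossings and nestings of two edges in matchings, {\em SIAM J. Discrete Math.} 20 (2006), 960--976.

\bibitem{naka}
B. Nakamura, Approaches for enumerating permutations with a prescribed number of occurrences of patterns, arXiv:1301.5080.

\bibitem{noze}
J. Noonan and D. Zeilberger, The enumeration of permutations with a prescribed number of ``forbidden'' patterns, {\em Adv. in Appl. Math.} 17 (1996), 381--407.

\bibitem{rior}
J. Riordan, The distribution of crossings of chords joining pairs of $2n$ points on a circle, {\em Math. Comp.} 29 (1975), 215--222.

\bibitem{sfm}
J. I. Seiferas, M. J. Fischer and A. R. Meyer, Separating nondeterministic time complexity classes, {\em J. ACM} 25 (1978), 146--167.

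\bibitem{touc}
J. Touchard, Sur un probl\`eme de configurations et sur les fractions continues, {\em Canad. J. Math.} 4 (1952), 2--25.

\bibitem{vali}
L. G. Valiant, The complexity of enumeration and reliability problems, {\em SIAM J. Comput.} 8 (1979), 410--421.

\bibitem{wilf}
H. S. Wilf, What is an answer?, {\em Amer. Math. Monthly} 89 (1982), 289--292.

\end{thebibliography}

\end{document}
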